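\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Db}{\overline{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Shy Couplings in Annuli and in Generic Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A co-adapted coupling of two reflected Brownian motions is shy if, with positive probability, their distance stays bounded away from zero. A concentric annulus has such a coupling, given by a rotation. Benjamini, Burdzy and Chen asked whether one still exists when the hole is moved off centre.

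We show that it does not: a planar Lipschitz domain with one hole has a shy coupling if and only if it is invariant under a nontrivial rotation about a point of the hole. The proof turns the coupling into a pursuit game on the universal cover.

With the same game we prove that a generic smooth bounded domain, of any dimension and any topology, has no shy coupling.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A coupling of reflected Brownian motions in a bounded domain $D\subset\R^n$ is a pair $(X,Y)$ of such motions on one probability space. It is \emph{co-adapted} if both motions have the Markov property with respect to a common filtration, so that neither can use the future of the other. Every Markovian coupling is of this kind. As in~\cite{BBK13,BBK14,Ke09}, all couplings in this paper are co-adapted. A coupling is \emph{shy} if
\[
 \PP\Big(\inf_{t\ge0}|X_t-Y_t|>0\Big)>0.
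\]
If an isometry $g$ of $\R^n$ preserves $D$ and has no fixed point in $\Db$, then $Y=gX$ is a shy coupling. We call such couplings \emph{rigid}.

Shy couplings were introduced by Benjamini, Burdzy and Chen~\cite{BBC07}. They exist without any symmetry on metric graphs of minimum degree at least three~\cite{BBC07} and on large classes of manifolds without boundary~\cite{PP16}. In Euclidean domains the boundary is an obstacle. Shy couplings were ruled out for smooth strictly convex planar domains in~\cite{BBC07}, and for all bounded convex planar domains by Kendall~\cite{Ke09}. Bramson, Burdzy and Kendall connected the question with Rado's Lion and Man game and removed convexity.

\begin{theorem}[\cite{BBK13}]
\label{thm:BBK}
A bounded domain that is $\mathrm{CAT}(0)$ in its intrinsic metric and satisfies uniform exterior sphere and interior cone conditions has no shy coupling.
\end{theorem}

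This covers simply connected planar domains with $C^2$ boundary, and so it answers one of the two questions singled out at the end of~\cite{BBC07}. The other one has remained open.

\begin{problem}[\cite{BBC07}]
\label{prob:BBC}
Is there a shy coupling in the disk of radius $3$ centred at $(0,0)$ from which the disk of radius $1$ centred at $(1,0)$ is removed?
\end{problem}

The difficulty is that in this domain the man escapes from the lion by running around the hole. In~\cite{BBK14} Theorem~\ref{thm:BBK} was extended to domains in which all loops can be shortened at a uniform rate, such as regular star-shaped domains. It was also shown there that a domain in which the man escapes can be made to have no shy coupling by attaching a large extra piece. Neither result applies to Problem~\ref{prob:BBC}. The general picture proposed in~\cite{BBK13} is the following.

\begin{conjecture}[\cite{BBK13}]
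\label{conj:BBK}
Let $D$ be a bounded domain with a shy coupling. Then \textup{(i)} $D$ is not contractible, and \textup{(ii)} $D$ has a rigid shy coupling.
\end{conjecture}

Our first result solves Problem~\ref{prob:BBC}, and decides the same question for every planar Lipschitz domain with one hole.

\begin{theorem}
\label{thm:annulus}
Let $D$ be a bounded planar Lipschitz domain with at most one hole. Then $D$ has a shy coupling if and only if it is invariant under a nontrivial rotation whose centre lies outside $\Db$. In particular, the answer to Problem~\ref{prob:BBC} is negative.
\end{theorem}

Our second result makes no assumption on dimension, topology or curvature.

\begin{theorem}
\label{thm:generic}
Let $D\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary. If $D$ has a shy coupling, then the hypersurface $\partial D$ has unit-speed geodesics $\alpha,\beta$ with $\alpha(0)\ne\beta(0)$ whose curvatures $|\alpha''|$ and $|\beta''|$ are positive at $0$ and have the same Taylor series there. Consequently, a generic smooth bounded domain has no shy coupling.
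\end{theorem}

Here generic means that, for every closed $(n-1)$-manifold $\Sigma$, connected or not, the embeddings $\Sigma\to\R^n$ whose image is the boundary of a domain with a shy coupling form a meagre set in the $C^\infty$ topology.

Both proofs come from the strategy with which Ir\v{s}i\v{c}, Mohar and Wesolek~\cite{IMW24} showed that two cops win the Cops and Robber game on a compact hyperbolic manifold. Their game is played in the universal cover, where a cop may choose whichever of her lifts is most useful. One cop follows the robber, who keeps his lead only as long as he stays on a geodesic, and the other cop forces him to turn. For Theorem~\ref{thm:annulus} we pursue in the universal cover, and the free choice of lifts shows that neither motion can lap the other. For Theorem~\ref{thm:generic} we follow the robber, and the boundary of $D$ does the work of the second cop.

Other ingredients also have predecessors. The link between shyness and pursuit is due to~\cite{BBK13}, although we derive it differently. The comparison of small-time probabilities in Lemma~\ref{lem:game} and the martingale in Section~\ref{sec:winding} have analogues for graphs in~\cite[Examples 3.5 and 3.6]{BBC07}. Lemma~\ref{lem:radial} is a version of the lion's classical radial strategy~\cite{Li86}.

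Section~\ref{sec:preliminaries} sets up the game and states the technical lemmas. Theorems~\ref{thm:annulus} and~\ref{thm:generic} are proved in Sections~\ref{sec:annulus} and~\ref{sec:smooth}. Two examples in Section~\ref{sec:examples} mark the limits of these theorems.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $D$ is a bounded Lipschitz domain and $d$ is the intrinsic metric of $\Db$, that is, the infimum of the lengths of connecting paths. It makes $\Db$ a compact geodesic space with its usual topology. The proofs of Lemmas~\ref{lem:stationary} and~\ref{lem:projection}--\ref{lem:jets} are in Appendix~\ref{ap:proofs}.

\subsection{Reflected Brownian motion}
Reflected Brownian motion is the diffusion associated with the form $\frac12\int_D\nabla u\cdot\nabla v$ on $H^1(D)$. It can be started at every point of $\Db$, and its transition function $P_t$ has a jointly continuous density $p_t$. As $t\to\infty$, $P_t(x,\cdot)$ tends to the uniform distribution in total variation, uniformly in $x$~\cite{BH91,FT96}. We use two standard Gaussian estimates. If $X_0$ is uniform, then for all Borel sets $A,B$,
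\begin{equation}
\label{eq:upper}
 \PP(X_0\in A,\ X_t\in B)\le e^{-d(A,B)^2/2t}
\end{equation}
by the Davies--Gaffney inequality~\cite{Da92}. By Varadhan's formula~\cite{No97}, uniformly on compact subsets of $D\times D$,
\begin{equation}
\label{eq:lower}
 \liminf_{t\to0}\,2t\log p_t(x,y)\ge -d(x,y)^2 .
\end{equation}

Let $h$ denote the distance to $\partial D$. If $\partial D$ is smooth, then $dX=dB+\nabla h(X)\,dL$, where $L$ is the boundary local time. Near $\partial D$, the process $h(X)$ is a one-dimensional reflected Brownian motion with bounded drift. It\^o's formula gives the following for $X_0=x_0$ and $t\to0$.
\begin{itemize}
\item[(E1)] $\E|X_t-x_0|^2=O(t)$.
\item[(E2)] $\E\varphi(X_t)=\varphi(x_0)+O(t)$ if $\varphi$ is bounded and, near $x_0$, is smooth with zero normal derivative on $\partial D$.
\item[(E3)] If $x_0\in\partial D$, then $\E\,h(X_t)^{3/2}=(c_0+o(1))\,t^{3/4}$, where $c_0=\E|\xi|^{3/2}$ for a standard Gaussian $\xi$.
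\end{itemize}

\subsection{The pursuit game}

\begin{lemma}
\label{lem:stationary}
If $D$ has a shy coupling, then for some $\varepsilon>0$ it has a stationary coupling such that almost surely $|X_t-Y_t|\ge\varepsilon$ for all $t$.
\end{lemma}

Whenever $D$ has a shy coupling, we fix a coupling as in Lemma~\ref{lem:stationary}. Both $X_0$ and $Y_0$ are then uniform. Let $F\subset\Db\times\Db$ be the union of the supports of the laws of $(X_0,Y_0)$ and $(Y_0,X_0)$. The set $F$ is compact and symmetric, and $d(x,y)\ge\varepsilon$ on $F$. Almost surely $(X_t,Y_t)\in F$ for all $t$.

We regard $(x,y)\in F$ as a position with a cop (she) at $x$ and a robber (he) at $y$. The next lemma says that he can answer each of her moves without leaving $F$. Since $F$ is symmetric, we may exchange their roles at any time.

\begin{lemma}
\label{lem:game}
Let $(x,y)\in F$.
\begin{itemize}
\item[(a)] For every $t>0$ there is a probability measure on $F$ with marginals $P_t(x,\cdot)$ and $P_t(y,\cdot)$.
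\item[(b)] For every $x'\in\Db$ there is $y'$ with $(x',y')\in F$ and $d(y,y')\le d(x,x')$.
\item[(c)] For every Lipschitz path $x(t)$ from $x$ there is a path $y(t)$ from $y$ such that $(x(t),y(t))\in F$ and $d(y(s),y(t))\le\len(x|_{[s,t]})$ for all $s\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, assume that $(x,y)$ is in the support of the law of $(X_0,Y_0)$.

(a) Since the coupling is co-adapted, the conditional law of $(X_t,Y_t)$ is such a measure for almost every value of $(X_0,Y_0)$. The pairs that admit such a measure form a closed set, because $F$ is compact and $p_t$ is continuous.

(b) Suppose that there is no such $y'$, and put $s=d(x,x')$. Let $B(z,\rho)$ denote a closed ball for $d$. By compactness there is $\rho>0$ such that the set
\[
 Z=\{z: (w,z)\in F\text{ for some }w\in B(x',\rho)\}
\]
satisfies $d(y,Z)\ge s+5\rho$. Choose a compact set $Q\subset D\cap B(x,\rho)$ for which the event $G=\{X_0\in Q,\ Y_0\in B(y,\rho)\}$ has positive probability. Choose also a compact set $Q'\subset D\cap B(x',\rho)$ of positive volume. If $X_t\in Q'$, then $Y_t\in Z$. Co-adaptedness therefore gives
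\[
 \PP(G)\inf_{w\in Q}P_t(w,Q')\le\PP\big(Y_0\in B(y,\rho),\ Y_t\in Z\big).
\]
For small $t$, the left side is at least $e^{-(s+3\rho)^2/2t}$ by~\eqref{eq:lower}. The right side is at most $e^{-(s+4\rho)^2/2t}$ by~\eqref{eq:upper}, a contradiction.

(c) Apply (b) along finer and finer partitions, interpolate by shortest paths, and use the Arzel\`a--Ascoli theorem.
\end{proof}

We call $y'$ in (b), and $y(\cdot)$ in (c), an \emph{answer} of the robber.

\subsection{Geometric lemmas}
For $\mathrm{CAT}(0)$ spaces we refer to~\cite{BH99}. In a complete $\mathrm{CAT}(0)$ space, the nearest point projection onto a closed convex set is $1$-Lipschitz, and the closed neighbourhoods of such a set are convex.

\begin{lemma}
\label{lem:projection}
If $\Pi$ is the projection onto a closed convex subset of a complete $\mathrm{CAT}(0)$ space, then $d(z,\Pi z')^2\le d(z,\Pi z)^2+d(z,z')^2$ for all $z,z'$.
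\end{lemma}

In the rest of this section $\partial D$ is smooth. A \emph{local geodesic} is a unit-speed curve $\gamma$ in $\Db$ that is locally a shortest path. It is of class $C^{1,1}$, and
\begin{equation}
\label{eq:geodesic}
 \gamma''(t)=-k(t)\,\nabla h(\gamma(t))
\end{equation}
for almost every $t$; see~\cite{ABB87,Ca88}. Here $k(t)$ is the positive part of $\Hess h(\gamma'(t),\gamma'(t))$ if $\gamma(t)\in\partial D$. If $\gamma(t)\in D$, then $k(t)$ and the right side are zero. The function $k$ is defined at every $t$. It is upper semicontinuous and bounded in terms of $D$.

\begin{lemma}
\label{lem:leaving}
For every $\eta>0$ there is $\delta_0>0$ with the following property. Let $\gamma$ be a local geodesic with $k(s)\ge\eta$ at an interior time $s$. Then, on $[s,s+\delta_0]$, it follows a geodesic of $\partial D$ for some time $\tau\in[0,\delta_0]$, and afterwards follows the tangent line, inside $D$.
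\end{lemma}

The next lemma estimates the time that the cop needs to join a local geodesic. For $K>0$ put
\[
 \psi_K(x)=\tfrac13\sqrt K\,\big(2h(x)\big)^{3/2},
\]
so that $\nabla\psi_K=\sqrt{2Kh}\,\nabla h$ near $\partial D$.

\begin{lemma}
\label{lem:joining}
Let $\gamma$ be a local geodesic defined near $0$, let $x_0=\gamma(0)$, and let $K>k(0)$. For every sufficiently small $\delta>0$ and all $x\in\Db$ near $x_0$, there is a path $\omega_x\colon[0,\delta]\to\Db$ from $x$ to $\gamma(\delta)$ such that $\omega_x\to\gamma|_{[0,\delta]}$ in $C^1$ as $x\to x_0$, and
\[
 \len(\omega_x)\le\delta-\gamma'(0)\cdot(x-x_0)+\psi_K(x)+O(|x-x_0|^2).
\]
If $x_0\in D$, this holds without the term $\psi_K(x)$.
\end{lemma}

\begin{lemma}
\label{lem:jets}
Let $\Sigma$ be a closed $(n-1)$-manifold. For a residual set of embeddings $\Sigma\to\R^n$, the image has no geodesics $\alpha,\beta$ as in Theorem~\ref{thm:generic}.
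\end{lemma}

\section{Planar domains with one hole}
\label{sec:annulus}

In this section we prove Theorem~\ref{thm:annulus}. A rotation as in the theorem gives a rigid shy coupling, so only the converse needs proof. Assume that $D$ is planar, has at most one hole, and has a shy coupling.

The closure of a Jordan domain is $\mathrm{CAT}(0)$ in its intrinsic metric~\cite{Bi08}, so $\Db$ is locally $\mathrm{CAT}(0)$. By the Cartan--Hadamard theorem~\cite[II.4.1]{BH99}, its universal cover $M$ is a complete $\mathrm{CAT}(0)$ space. We write $d$ also for the metric of $M$.

Let $\widetilde F\subset M\times M$ be the set of \emph{all} pairs that project to $F$. It is closed and symmetric, and $d(x,y)\ge\varepsilon$ on $\widetilde F$. By lifting paths, we see that Lemma~\ref{lem:game}(b) and (c) hold for $\widetilde F$.

\subsection{The strategy of the cop}
We identify three kinds of positions from which the cop would come too close to the robber. Such positions cannot belong to $\widetilde F$. In the first kind she is near his shadow on a convex set.

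\begin{lemma}
\label{lem:radial}
Let $C\subset M$ be closed and convex, with projection $\Pi$, and suppose that every point of $M$ is within distance $H<\infty$ of $C$. Then $d(x,\Pi y)\ge\varepsilon$ for all $(x,y)\in\widetilde F$.
\end{lemma}

\begin{proof}
Fix an integer $N\ge1$. For $0\le j\le N$, let $\Pi_j$ be the projection onto the closed $(jH/N)$-neighbourhood of $C$. It moves a point $z$ along the geodesic towards $\Pi z$ until that neighbourhood is reached. Hence $\Pi_{j-1}\Pi_j=\Pi_{j-1}$, and $\Pi_N$ is the identity.

Start at $(x_0,y_0)=(x,y)$. For $j=0,\dots,N$, the cop moves to $x_{j+1}=\Pi_jy_j$ and the robber answers with $y_{j+1}$. Put $\delta_j=d(x_j,x_{j+1})$, so that $d(y_j,y_{j+1})\le\delta_j$. For $j\ge1$, apply Lemma~\ref{lem:projection} to $\Pi_{j-1}$ with $z=\Pi_jy_j$ and $z'=\Pi_jy_{j-1}$. Since $\Pi_{j-1}z'=x_j$, we obtain
\[
 \delta_j^2\le (H/N)^2+\delta_{j-1}^2 .
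\]
Finally $x_{N+1}=y_N$, so
\[
 \varepsilon^2\le d(x_{N+1},y_{N+1})^2\le\delta_N^2\le d(x,\Pi y)^2+H^2/N.
\]
Let $N\to\infty$.
\end{proof}

If $D$ has no hole, then $M$ is compact and $C=\{x\}$ gives a contradiction. From now on $D$ has exactly one hole.

The deck group is generated by an isometry $T$, which translates a geodesic line $\gamma$ by some $L>0$~\cite[II.6]{BH99}. Consider the Busemann functions
\[
 a(x)=\lim_{t\to\infty}\big(t-d(x,\gamma(t))\big),\qquad
 b(x)=\lim_{t\to\infty}\big(d(x,\gamma(-t))-t\big).
\]
We use their standard properties~\cite[II.8]{BH99}. Both are $1$-Lipschitz, $a$ is concave, $b$ is convex, and $a\le b$. From every point there is a \emph{forward ray}, along which $a$ increases at unit speed, and a \emph{backward ray}, along which $b$ decreases at unit speed. Reversing $\gamma$ replaces $(a,b)$ by $(-b,-a)$.

Moreover, $a\circ T=a+L$ and $b\circ T=b+L$. Since $M/T$ is compact, the function $\ell=b-a$ is bounded, and a bound on $|b(x)-b(y)|$ implies a bound on $d(x,y)$.

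In the second kind of position the cop stands on a line, along which she can run until she meets the robber's shadow.

\begin{lemma}
\label{lem:line}
Let $(x,y)\in\widetilde F$, and suppose that $\ell$ is constant on the forward ray from $x$. Then $a(y)-a(x)\ge\varepsilon$ or $b(x)-b(y)\ge\varepsilon$.
\end{lemma}

\begin{proof}
Join the backward and forward rays from $x$ into a unit-speed curve $\sigma\colon\R\to M$ with $\sigma(0)=x$. Then $b(\sigma(t))=b(x)+t$ for all $t$. Thus $\sigma$ is a geodesic line, and all of $M$ is within some distance $H$ of it. Write $\sigma(s(z))$ for the projection of $z$ onto $\sigma$.

By Lemma~\ref{lem:radial}, $|s(y)|\ge\varepsilon$. Suppose that $s(y)\ge\varepsilon$. Let the cop run forward along $\sigma$, and let $y(t)$ be an answer. By Lemma~\ref{lem:radial} and continuity, $s(y(t))\ge t+\varepsilon$ for all $t\ge0$. By Lemma~\ref{lem:projection}, the point $\sigma(s(y(t)))$ is within distance $\sqrt{H^2+t^2}$ of $y$. Therefore
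\[
 a(y)\ge a(x)+t+\varepsilon-\sqrt{H^2+t^2},
\]
and $t\to\infty$ gives $a(y)-a(x)\ge\varepsilon$. If $s(y)\le-\varepsilon$, the cop runs backward, and the same argument gives $b(x)-b(y)\ge\varepsilon$.
\end{proof}

In the third kind of position the players are level with each other. This is where we exchange their roles. Put $m=a+b$.

\begin{lemma}
\label{lem:level}
If $(x,y)\in\widetilde F$, then $m(x)\ne m(y)$.
\end{lemma}

\begin{proof}
Choose $\Lambda$ with $\Lambda\varepsilon^2>\max\ell$, and define
\[
 \Phi(x,y)=\ell(x)+\Lambda\big(a(y)-a(x)\big)_+^2+\Lambda\big(b(x)-b(y)\big)_+^2 .
\]
If $m(x)=m(y)$, then $a(y)-a(x)=b(x)-b(y)$. Hence the last two terms vanish for $(x,y)$ or for $(y,x)$, and at that pair $\Phi\le\max\ell$. It is thus enough to prove that $\Phi\ge\Lambda\varepsilon^2$ on $\widetilde F$.

The function $\Phi$ is invariant under $T\times T$, and $d(x,y)$ is bounded on each of its sublevel sets. So it attains its minimum over $\widetilde F$, at a pair $(x,y)$ say. If $a(y)>a(x)$ and $b(x)>b(y)$, then $\Phi(y,x)=\ell(y)<\ell(x)$, contrary to minimality. After reversing $\gamma$ if necessary, which does not change $\Phi$, we may assume that $b(x)\le b(y)$.

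Let the cop run along her forward ray $x(t)$, and let $y(t)$ be an answer. Then
\[
 a(y(t))-a(x(t))\le a(y)-a(x)\qquad\text{and}\qquad b(x(t))-b(y(t))\le2t .
\]
Minimality gives $\ell(x(t))\ge\ell(x)-4\Lambda t^2$. The function $\ell(x(t))=b(x(t))-a(x)-t$ is convex and nonincreasing, and we have just seen that its right derivative at $0$ is nonnegative. So it is constant. By Lemma~\ref{lem:line}, $\Phi(x,y)\ge\Lambda\varepsilon^2$.
\end{proof}

\subsection{The winding martingale}
\label{sec:winding}
Let $\varphi$ be a conformal map from a round annulus $\{e^{-W}<|\zeta|<1\}$ onto $D$. By Carath\'eodory's theorem it extends to a homeomorphism of the closures. We identify $M$ with the strip $\{0\le\operatorname{Im}w\le W\}$, with covering map $f(w)=\varphi(e^{iw})$. We may assume that $Tw=w+2\pi$. Put $\theta=\operatorname{Re}w$, and let $Z,Z'$ be continuous adapted lifts of $X,Y$.

\begin{lemma}
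\label{lem:winding}
Almost surely, $\theta(Z'_t)-\theta(Z_t)$ does not depend on $t$.
\end{lemma}

\begin{proof}
We have $(T^jZ_t,Z'_t)\in\widetilde F$ for every integer $j$. By Lemma~\ref{lem:level}, the continuous process $m(Z'_t)-m(Z_t)$ avoids $2L\mathbb Z$, so it stays in an interval of length $2L$. The function $\theta-\pi m/L$ is $T$-invariant and hence bounded. It follows that
\[
 N_t=\big(\theta(Z'_t)-\theta(Z'_0)\big)-\big(\theta(Z_t)-\theta(Z_0)\big)
\]
is bounded by a deterministic constant.

View $\theta$ as a multivalued function on $\Db$. By conformal invariance of the Dirichlet integral, $\int_D|\nabla\theta|^2<\infty$ and $\int_D\nabla\theta\cdot\nabla v=0$ for all $v\in H^1(D)$. So each local branch of $\theta$ is continuous and is harmonic, up to the boundary, for the Dirichlet form of $X$. By Fukushima's decomposition~\cite[Chapter 5]{FOT11}, $\theta(Z_t)-\theta(Z_0)$ is a square-integrable martingale additive functional of $X$. Co-adaptedness makes it a martingale for the common filtration. The same holds for $Z'$.

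Thus $N$ is a martingale with stationary increments, and $\E N_{jt}^2=j\,\E N_t^2$ for all integers $j\ge1$. Since $N$ is bounded, it vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:annulus}}
Put $\lambda=\log|f'|$. This function is harmonic and $2\pi$-periodic on the open strip. Let $\tau$ be the first time at which $X$ or $Y$ hits $\partial D$; almost surely $\tau>0$. For smooth functions $u,v$ on the open strip and $t<\tau$, It\^o's formula gives
\begin{equation}
\label{eq:bracket}
 \langle u(Z),v(Z)\rangle_t=\int_0^t\big(e^{-2\lambda}\,\nabla u\cdot\nabla v\big)(Z_s)\,ds,
\end{equation}
and likewise for $Z'$.

Call $u$ \emph{matched} if almost surely $u(Z_t)=u(Z'_t)$ for all $t<\tau$. By Lemma~\ref{lem:winding} and~\eqref{eq:bracket} with $u=v=\theta$, the function $\lambda$ is matched. Taking $v=\theta$, we then see that the horizontal derivative of a matched function is matched. Hence all horizontal derivatives of $\lambda$ are matched. By analyticity, almost surely
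\begin{equation}
\label{eq:lines}
 \lambda(Z_t+s)=\lambda(Z'_t+s)\qquad\text{for all }s\in\R\text{ and }t<\tau .
\end{equation}

The mean of $\lambda$ on a horizontal line is the mean of $\log|\zeta\varphi'(\zeta)|$ on a circle $|\zeta|=\rho$. Its derivative with respect to $\log\rho$ is the winding number of $\zeta\varphi'(\zeta)$ about $0$. This is the rotation index of the Jordan curve $\varphi(\{|\zeta|=\rho\})$, which is $\pm1$. So the mean determines the line, and~\eqref{eq:lines} shows that $\operatorname{Im}w$ is matched.

Now~\eqref{eq:bracket} with $v=\operatorname{Im}w$ shows that vertical derivatives of matched functions are matched too. Fix a sample point outside all the exceptional null sets. Then $c=Z'_0-Z_0$ is real, and all derivatives of $\lambda$ agree at $Z_0$ and $Z_0+c$. Therefore $\lambda(w+c)=\lambda(w)$ on the whole strip.

The holomorphic function $f'(w+c)/f'(w)$ has modulus one, so it is constant. Thus $f(w+c)=g(f(w))$ for an orientation-preserving isometry $g$ of the plane, and $g(D)=D$. Since $X_0\ne Y_0$, we have $c\notin2\pi\mathbb Z$, so $g$ has no fixed point in $\Db$. As $D$ is bounded, $g$ is a rotation, as required.

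In Problem~\ref{prob:BBC}, a rotation preserving the domain fixes the centres of both circles, and so it is trivial. \qed

\section{Smooth domains in every dimension}
\label{sec:smooth}

In this section we prove Theorem~\ref{thm:generic}. Assume that $\partial D$ is smooth and that $D$ has a shy coupling. Put $r=\min_Fd>0$.

\subsection{Following the robber}
A \emph{chase} is a $1$-Lipschitz curve $\gamma$ in $\Db$, defined on an interval of length at least $r$, such that $(\gamma(t),\gamma(t+r))\in F$ whenever both points are defined. In other words, the cop follows the robber's trail with delay $r$. By the choice of $r$ she can never take a shortcut: every subarc of parameter length $r$ is a unit-speed shortest path. So a chase is a local geodesic.

Any shortest path between a pair realizing the minimum is a chase. A chase on $[0,t]$ extends to $[0,t+r]$: let the cop run along $\gamma|_{[t-r,t]}$ and append the robber's answer. Hence it extends to $[0,\infty)$. A locally uniform limit of chases is a chase, and by~\eqref{eq:geodesic} the convergence is locally $C^1$.

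Let $\gamma$ be a chase on $[0,\infty)$. We call a time $t>r$ \emph{forced} if, for some $\delta>0$, the arc $\gamma([t-\delta,t+\delta])$ lies in $\partial D$ and every chase on $[0,\infty)$ that agrees with $\gamma$ on $[0,t]$ agrees with it on $[0,t+\delta]$. We first let the robber postpone his turns for as long as he can.

\begin{lemma}
\label{lem:greedy}
For every $\eta>0$ there is a chase on $[0,\infty)$ in which all but countably many times $t>r$ with $k(t)\ge\eta$ are forced.
\end{lemma}

\begin{proof}
Take $\delta_0$ from Lemma~\ref{lem:leaving}. Suppose that $\gamma$ has been chosen on $[0,t_0]$, where initially $t_0=r$. Extend it arbitrarily to $[0,\infty)$. Let $s$ be the first time in $[t_0,\infty)$ with $k(s)\ge\eta$; if there is none, we stop.

Keep only $\gamma|_{[0,s]}$. Each extension of it to a chase on $[0,s+\delta_0]$ is determined by the time $\tau$ of Lemma~\ref{lem:leaving}, and depends continuously on $\tau$. So the possible values of $\tau$ form a nonempty compact set. Choose the least one. Then all times in $(s,s+\tau)$ are forced, and $k=0$ on $(s+\tau,s+\delta_0]$. Repeat with $t_0=s+\delta_0$.
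\end{proof}

\subsection{Forced turns}
A robber who has to follow a curved wall loses time whenever the noise lifts him off it. He can afford this only if the cop loses at least as much.

\begin{lemma}
\label{lem:forced}
If $t>0$ and the time $t+r$ is forced, then $k(t+r)\le k(t)$.
\end{lemma}

\begin{proof}
Shift the parameter so that $t=0$. Put $x_0=\gamma(0)$, $u=\gamma'(0)$, $\beta(s)=\gamma(r+s)$ and $y_0=\beta(0)$. Suppose for a contradiction that there are constants with
\[
 k(0)<K<K'<k(r).
\]
Fix $\delta>0$ so small that Lemma~\ref{lem:joining} applies and the following hold. The number $3\delta$ is less than $r$ and less than the injectivity radius of $\partial D$. On $[-\delta,2\delta]$ the curve $\beta$ is a geodesic of $\partial D$ with curvature greater than $K'$. Every chase that agrees with $\gamma$ up to time $r$ agrees with it up to time $r+2\delta$.

Let $p(y)$ be the point of $\partial D$ nearest to $y$, and let $d_\partial$ be the Riemannian distance in $\partial D$. Near $\beta([0,2\delta])$ define
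\[
 S(y)=d_\partial\big(\beta(-\delta),p(y)\big)-\delta,\qquad A=S-\psi_{K'} .
\]
The function $S$ is smooth, $\nabla S\perp\nabla h$, and $A(\beta(s))=S(\beta(s))=s$. If $v$ is the unit vector $\nabla S(p(y))$, then $\nabla S(y)=(I+h(y)\Hess h)^{-1}v$, with the Hessian taken at $p(y)$. Therefore
\[
 |\nabla A|^2=1-2h\Hess h(v,v)+2K'h+O(h^2).
\]
So there are $c>0$ and a neighbourhood $U$ of $\beta([0,2\delta])$ in $\Db$ such that
\begin{equation}
\label{eq:gradient}
 |\nabla A|\le1-ch\quad\text{on }U .
\end{equation}

To travel from $\beta(-\delta)$ to $y\in U$, follow the geodesic of $\partial D$ towards $p(y)$, and rise linearly to height $h(y)$ over its last $\sqrt{h(y)}$ units of length. After shrinking $U$, this path has length at most $\delta+S(y)+O(h(y)^{3/2})$. Hence, for $s\in[0,2\delta]$,
\[
 d(\gamma(s),y)\le r-s+S(y)+O(h(y)^{3/2}).
\]
Since $d\ge r$ on $F$, there is a constant $C$ such that
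\begin{equation}
\label{eq:deficit}
 s-A(y)\le Ch(y)^{3/2}\quad\text{whenever }s\in[0,2\delta],\ y\in U,\ (\gamma(s),y)\in F .
\end{equation}

\begin{claim}
\label{cl:barrier}
If $(x,y)\in F$ is close enough to $(x_0,y_0)$, then $A(y)\ge\delta-\len(\omega_x)$.
\end{claim}

\begin{proof}
Suppose that this fails for pairs $(x_j,y_j)\in F$ tending to $(x_0,y_0)$. Let the cop follow $\omega_{x_j}$ on $[0,\delta]$ and $\gamma$ on $[\delta,2\delta]$, and let $y_j(s)$ be an answer starting at $y_j$. Every subsequential limit of these answers extends the chase $\gamma$ beyond time $r$, so it equals $\beta$. Thus $y_j(\cdot)\to\beta$ uniformly, and $y_j(\cdot)$ stays in $U$ for large $j$.

Put $w_j(s)=s-A(y_j(s))$. By~\eqref{eq:gradient},
\[
 w_j(\delta)\ge\delta-A(y_j)-\len(\omega_{x_j})>0,
\]
and $w_j'\ge c\,h(y_j(s))\ge0$ almost everywhere on $[\delta,2\delta]$. By~\eqref{eq:deficit} it follows that $w_j'\ge c'w_j^{2/3}$ there, with $c'>0$ independent of $j$. Hence $w_j(2\delta)\ge(c'\delta/3)^3$. But $w_j(2\delta)\to2\delta-A(\beta(2\delta))=0$.
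\end{proof}

By Claim~\ref{cl:barrier} and Lemma~\ref{lem:joining}, all $(x,y)\in F$ near $(x_0,y_0)$ satisfy
\begin{equation}
\label{eq:compare}
 \psi_{K'}(y)\le\psi_K(x)+S(y)-u\cdot(x-x_0)+O(|x-x_0|^2),
\end{equation}
where $\psi_K(x)$ is omitted if $x_0\in D$.

Extend $S$ to a bounded function on $\Db$, and integrate~\eqref{eq:compare} against the measure of Lemma~\ref{lem:game}(a) for $(x_0,y_0)$ and a small time $t$. By (E1), both the error term and the region where~\eqref{eq:compare} is not known contribute $O(t)$. By (E2), so does $S(y)$.

The linear term also contributes $O(t)$. If $x_0\in D$, this is (E2). If $x_0\in\partial D$, then $u$ is tangent to $\partial D$, because $0$ is an interior time of the $C^1$ curve $\gamma$. So $u\cdot(x-x_0)=u\cdot(p(x)-x_0)+O(|x-x_0|^2)$, and (E1) and (E2) apply.

Now (E3) gives $\sqrt{K'}\,t^{3/4}\le\sqrt K\,t^{3/4}+o(t^{3/4})$, which contradicts $K<K'$.
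\end{proof}

\subsection{Proof of Theorem~\ref{thm:generic}}
Let $\Db$ lie in the ball of radius $R$ about the origin. Put $\eta=1/(2R)$, and let $\gamma$ be given by Lemma~\ref{lem:greedy}. The function $\gamma\cdot\gamma'$ is bounded, and by~\eqref{eq:geodesic} its derivative is at least $1-Rk$. So the robber has to keep turning:
\begin{equation}
\label{eq:turning}
 \liminf_{t\to\infty}\frac1t\int_0^tk(s)\,ds\ge2\eta .
\end{equation}

By Lemmas~\ref{lem:greedy} and~\ref{lem:forced}, for all but countably many $t\in(0,r)$ the sequence $\max\{k(t+jr),\eta\}$ is nonincreasing in $j$. Let $k_\infty(t)$ be its limit. By~\eqref{eq:turning} and bounded convergence, the mean of $k_\infty$ on $(0,r)$ is at least $2\eta$. Hence the set $E=\{t:k_\infty(t)>\eta\}$ has positive measure.

Along a subsequence, the curves $\gamma(\,\cdot+jr)$ converge locally in $C^1$ to a chase $\gamma_\infty$. If $t\in E$, then all the points $\gamma(t+jr)$ lie in $\partial D$. So $\gamma_\infty(t)$ and $\gamma_\infty(t+r)$ lie in $\partial D$, and $\Hess h(\gamma'_\infty,\gamma'_\infty)$ equals $k_\infty(t)$ at both times.

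Choose $t_*\in E$ at which $E$ accumulates from both sides, and put
\[
 \alpha(s)=\gamma_\infty(t_*+s),\qquad\beta(s)=\gamma_\infty(t_*+r+s).
\]
Apply Lemma~\ref{lem:leaving} at times $t$ and $t+r$, for some $t\in E$ just below $t_*$. It shows that $\alpha$ and $\beta$ are geodesics of $\partial D$ near $0$. Their curvatures are smooth and positive near $0$, and they agree on a set that accumulates at $0$. So they have the same Taylor series. Also $d(\alpha(0),\beta(0))=r>0$. This proves the first assertion, and the second follows from Lemma~\ref{lem:jets}. \qed

\section{Limits of the theorems}
\label{sec:examples}

Theorem~\ref{thm:annulus} does not extend to two holes, and the conclusion of Theorem~\ref{thm:generic} cannot be strengthened to Conjecture~\ref{conj:BBK}(ii). Both examples below have a shy coupling, although each of their symmetries has a fixed point. For a metric graph with this property, see~\cite[Example 3.9]{BBC07}.

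\subsection{Two holes}
Let $\Omega$ be the strip $\R\times(-1,1)$ without the closed disks of radius $\frac12$ centred at $(j,0)$, $j$ odd. Let $D=\Omega\cap\{|x_1|<2\}$. Every symmetry of $D$ fixes its centroid $0\in D$.

The reflections in the lines $x_1=\pm2$ preserve $\Omega$. They define a folding map $\pi\colon\overline\Omega\to\Db$, which sends reflected Brownian motion to reflected Brownian motion in the same filtration. The map $g(x_1,x_2)=(x_1+2,-x_2)$ also preserves $\Omega$. Take a reflected Brownian motion $Z$ in $\Omega$, and put $X=\pi(Z)$ and $Y=\pi(gZ)$.

Every value $(x,y)$ of this coupling satisfies $|x_1|+|y_1|=2$ and $y_2=-x_2$. So $(|x_1|,x_2)$ and $(|y_1|,y_2)$ are symmetric about the centre $(1,0)$ of a hole, which gives $|x-y|\ge1$.

\subsection{A smooth domain}
Identify $\R^5$ with the symmetric $3\times3$ matrices of trace zero, on which $SO(3)$ acts isometrically by conjugation. Let $D$ be the open $\frac14$-neighbourhood of the Veronese surface $\{ee^{\mathsf T}-\frac13I:|e|=1\}$, a projective plane. The largest eigenvalue of each $x\in\Db$ is simple, and its unit eigenvector $\pm e(x)$ gives the nearest point of the surface. Thus $\partial D$ is real analytic and $\Db$ deformation retracts onto the surface. By the Lefschetz theorem, every continuous self-map of $\Db$ has a fixed point.

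We put $Y=gXg^{\mathsf T}$, and from time to time we choose a new $g\in SO(3)$ that represents the same $Y$, much as the second cop in~\cite{IMW24} chooses a new lift. We keep $\tr g\ge-\frac12$. This implies $gv\cdot v\ge\frac12(\tr g-1)\ge-\frac34$ for all unit vectors $v$.

Write $e=e(X)$. Initially, $g$ is a rotation by $2\pi/3$ about an axis orthogonal to $e$, so $ge\cdot e=-\frac12$. Keep $g$ until $ge\cdot e=\frac12$. At that time, complete $e$ measurably to an orthonormal eigenbasis $e,e_2,e_3$ of $X$, and let $q_i$ be the half-turn about $e_i$. Since $q_2+q_3=-2ee^{\mathsf T}$, we have $\tr(gq_2)+\tr(gq_3)=-1$. Replace $g$ by a product $gq_i$ of trace at least $-\frac12$. This does not move $Y$, because $q_i$ commutes with $X$, and it resets $ge\cdot e$ to $-\frac12$.

The replacement times do not accumulate, because $ee^{\mathsf T}$ is continuous. By the strong Markov property, $Y$ is a reflected Brownian motion in the filtration of $X$. At all times $|e(X)\cdot e(Y)|\le\frac34$, so by compactness the coupling is shy.

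\section{Concluding remarks}
\label{sec:conclude}

Part (i) of Conjecture~\ref{conj:BBK} remains open. By Theorem~\ref{thm:generic}, a smooth counterexample would be exceptional, and an arbitrarily small perturbation of its boundary would destroy all its shy couplings.

It would also be interesting to classify the smooth planar domains with several holes that have a shy coupling. If the boundary is analytic, Theorem~\ref{thm:generic} shows that a nontrivial isometry must map some boundary curve onto a boundary curve. The planar example of Section~\ref{sec:examples} depends on its corners. Does Theorem~\ref{thm:annulus} hold for any number of holes when the boundary is smooth?

\appendix
\section{Proofs of technical lemmas}
\label{ap:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stationary}]
Take a shy coupling with filtration $(\mathcal G_t)$. Choose $\varepsilon>0$ such that $G=\{\inf_t|X_t-Y_t|\ge\varepsilon\}$ has positive probability, and choose events $G_j\in\mathcal G_j$ with $\PP(G\triangle G_j)\to0$. Let $\mathbb Q_j$ be the average, over $s\in[j,2j]$, of the laws of $(X_{s+t},Y_{s+t})_{t\ge0}$ under $\PP(\,\cdot\mid G_j)$.

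Each $\mathbb Q_j$ is the law of a co-adapted coupling. Its two marginals tend in total variation to the law of stationary reflected Brownian motion. So the sequence is tight and has a subsequential limit $\mathbb Q$. A time shift by $t$ changes $\mathbb Q_j$ by at most $2t/j$ in total variation, so $\mathbb Q$ is stationary. The paths that stay $\varepsilon$ apart form a closed set whose $\mathbb Q_j$-measure tends to $1$, so this set has full $\mathbb Q$-measure.

Finally, co-adaptedness is expressed by the identities
\[
 \E\big[\big(\varphi(X_{s+t})-P_t\varphi(X_s)\big)\,\Xi\big]=0
\]
and their analogues for $Y$. Here $\varphi$ is continuous, and $\Xi$ is a bounded continuous function of both paths up to time $s$. These identities pass to the limit because $P_t\varphi$ is continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
Put $q=\Pi z$ and $q'=\Pi z'$. The quadrilateral inequality for $\mathrm{CAT}(0)$ spaces~\cite{St03} states that
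\[
 d(z,q')^2+d(z',q)^2\le d(z,q)^2+d(q,q')^2+d(q',z')^2+d(z',z)^2 .
\]
Since $q'$ is the projection of $z'$ onto a convex set containing $q$, we also have $d(z',q)^2\ge d(z',q')^2+d(q',q)^2$; see~\cite{St03}. Subtract the second inequality from the first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leaving}]
By~\eqref{eq:geodesic}, $|\gamma''|$ is bounded in terms of $D$. So we can choose $\delta_0$ such that $\Hess h(\gamma',\gamma')>0$ throughout $[s,s+\delta_0]$. Consider a maximal subinterval on which $h\circ\gamma>0$. There $\gamma$ is straight, so $h\circ\gamma$ is strictly convex. Its value and its derivative vanish at the left endpoint, so it cannot return to zero. Hence there is at most one such subinterval, and it ends at $s+\delta_0$. Before it, $\gamma$ is a locally shortest curve lying in $\partial D$, and thus a geodesic of $\partial D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:joining}]
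If $x_0\in D$, take the straight segment. Let $x_0\in\partial D$, and put $\rho=|x-x_0|$. Use coordinates $\Psi(q,s)=\phi(q)+s\nabla h(\phi(q))$, where $\phi$ parametrizes $\partial D$ near $x_0=\phi(0)$. Write $\gamma(t)=\Psi(q(t),s(t))$ and $x=\Psi(q_x,h(x))$. Put
\[
 l=\sqrt{2h(x)/K},\qquad\chi(t)=\tfrac12K(l-t)_+^2 .
\]
For $x$ near $x_0$ we have $l<\delta$, and $k\le K$ on $[0,l]$ by upper semicontinuity. Define
\[
 \omega_x(t)=\Psi\big(q(t)+(1-t/\delta)q_x,\ s(t)+\chi(t)\big).
\]
This path lies in $\Db$ and joins $x$ to $\gamma(\delta)$. The difference $\sigma=\omega_x-\gamma$ satisfies $|\sigma|=O(\rho)$ and $|\sigma'|\le|\chi'|+O(\rho)$, which gives the convergence in $C^1$. Since $h(\omega_x)-h(\gamma)=\chi$, we also have $\nabla h(\gamma)\cdot\sigma=\chi+O(\rho^2)$.

Now use $|\omega_x'|\le1+\gamma'\cdot\sigma'+\frac12|\sigma'|^2$, integrate by parts, and apply~\eqref{eq:geodesic}. As $\int|\chi'|=h(x)\le\rho$, we obtain
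\[
 \len(\omega_x)\le\delta-\gamma'(0)\cdot(x-x_0)+\int_0^l\Big(K\chi+\tfrac12\chi'^2\Big)dt+O(\rho^2).
\]
The integral equals $K^2l^3/3=\psi_K(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jets}]
Near a given point, write the hypersurface as the graph of a function $\phi$ over its tangent space. Consider the geodesic with initial direction $v$, and suppose that its curvature at $0$ is nonzero. The $j$-th derivative of this curvature at $0$ is $\pm D^{j+2}\phi(v,\dots,v)$ plus an expression in $v$ and the derivatives of $\phi$ of order at most $j+1$.

Consider pairs of $(4n+2)$-jets of immersions $\Sigma\to\R^n$, each with a unit tangent vector of nonzero normal curvature. By the previous paragraph, equality of the two curvatures up to order $4n$ imposes $4n+1$ independent equations. In local coordinates these are semialgebraic. The two unit vectors account for $2n-4$ parameters. Forgetting them leaves a semialgebraic set of pairs of jets of codimension at least $2n+5$, which is a finite union of submanifolds of at least that codimension.

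Pairs of distinct points of $\Sigma$ form a manifold of dimension $2n-2<2n+5$. By the multijet transversality theorem~\cite[Theorem II.4.13]{GG73}, applied in countably many pairs of charts, the embeddings that avoid all these submanifolds form a residual set.
\end{proof}

\end{document}
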